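\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Catt}{\ensuremath{\mathsf{Catt}}}
\newcommand{\Cattg}{\ensuremath{\mathsf{Catt}_{\mathsf{g}}}}
\newcommand{\Cattsu}{\ensuremath{\mathsf{Catt}_{\mathsf{su}}}}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathord{/\mkern-5mu/}}
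\newcommand{\point}{\par\smallskip\noindent-- }

\title{\bf Geometric Realization and Internal $\infty$-Groupoids\\ in Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that homotopy type theory, with no extra axioms and no strict equality, can define the geometric realization of an arbitrary presheaf of sets, and in particular of any simplicial or semisimplicial set. We avoid the usual infinite tower of coherence conditions by first building a 1-type, following Kan and Thurston, and then collapsing acyclic pieces of it.

We apply this to the type theory \Catt, to its variant with inverses, and to the strictly unital theory \Cattsu. For each of them we construct one closed term that interprets all contexts, types, terms and substitutions in the iterated identity types of a given type. The fact that types are weak $\infty$-groupoids, previously available as a metatheorem or in extensions of type theory, thereby becomes a theorem of homotopy type theory itself.
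\end{abstract}

\section{Introduction}

\paragraph{Overview}
In Martin-L\"of type theory, paths can be composed and inverted. The laws for these operations are witnessed by paths between paths, and those witnesses obey laws of their own. Lumsdaine~\cite{Lum} and van den Berg and Garner~\cite{vdBG} organized all of this into one statement: every type is a weak $\infty$-groupoid. Brunerie~\cite{Bru} isolated the operations involved as a small type theory, and Finster and Mimram~\cite{FM} gave its directed form \Catt. Finster, Reutter, Rice and Vicary~\cite{FRRV} then introduced \Cattsu, in which units are strict and proofs are much shorter.

The statement about types is a metatheorem. Given an operation, it tells us how to write a term. It does not supply a function, inside type theory, that accepts the code of an operation and returns that operation. Topology shows the same gap. Any particular finite complex can be written down as a higher inductive type, but this does not give a function taking a complex to its homotopy type.

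The two problems have one cause. Suppose we try to realize a complex by recursion on its skeleta. To attach the $n$-cells, the construction must act on maps of $(n-1)$-skeleta. For that it must respect composition on $(n-2)$-skeleta, for that the witnesses must be associative on $(n-3)$-skeleta, and so on. The hypothesis to be carried through the recursion gains a clause at every step, so it is not a single type. For \Catt\ the same regress starts from the substitution lemma. This is the \emph{coherence problem}, and the established way around it is to enlarge the type theory.

\paragraph{Our Contribution}
We solve both problems in the type theory of the HoTT book~\cite{HoTT}, as it stands.

\point \emph{Realization} (Theorem~\ref{thm:real}). For every category with a set of objects, there is a functor from its presheaves to types which sends representables to contractible types and preserves cell attachments. This gives the realization of simplicial and semisimplicial sets, and the classifying types of such categories.

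\point \emph{Interpretation} (Theorem~\ref{thm:interp}). For every type $X$, there is an internal function interpreting the whole syntax of \Catt\ in the identity types of $X$, compatibly with substitution. The same holds when inverses are added, and it holds for \Cattsu\ in arbitrary contexts.

\smallskip
The method rests on two situations in which coherence costs nothing. A diagram of 1-types needs only finitely many levels of coherence data. And if $A$ is acyclic, then being constant is a \emph{property} of a map out of $A$. We therefore model each simplex by an acyclic 1-type, chosen so that the gluings remain 1-types. This recursion has a fixed motive. Afterwards we collapse all the simplices in one step, which introduces no new coherence data.

To the best of our knowledge, neither theorem was known in unextended homotopy type theory. We do not define semisimplicial \emph{types}: our input diagrams must take values in sets, for the reason given in Example~\ref{ex:limit}. The proofs have not been machine-checked.

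\subsection{Related work}

\paragraph{Homotopy Type Theory}
Altenkirch and Ryp\'a\v{c}ek~\cite{AR} raised the problem of formalizing weak $\infty$-groupoids in type theory, with identity types as the intended example. With Li~\cite{ALR} they described such a structure as an interpretation of Brunerie's syntax, and Theorem~\ref{thm:interp} takes this form. The closest positive results work externally or in stronger theories.

\point Benjamin~\cite{Ben} translates \Catt\ terms to identity proofs by an external procedure.

\point Lafont, Hirschowitz and Tabareau~\cite{LHT} formalize the metatheorem in a two-level type theory, which has a second, strict equality~\cite{ACKS}.

\point Allioux, Finster and Sozeau~\cite{AFS} add a universe of polynomial monads with definitional laws. They also obtain a type of all $\infty$-groupoids and compare it with the universe, which we do not attempt.

\smallskip
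Buchholtz~\cite{Buc} surveys the coherence problem. Our construction depends on W\"arn's description of the path spaces of pushouts~\cite{War}, and on the theory of acyclic types of Buchholtz, de Jong and Rijke~\cite{BdJR}.

\paragraph{Higher Category Theory}
Kan and Thurston~\cite{KT} showed that every connected space is an acyclic quotient of an aspherical one. Our Lemma~\ref{lem:envelope} is a constructive form of a group-theoretic device of Baumslag, Dyer and Heller~\cite{BDH}, and the cell-by-cell induction follows Maunder~\cite{Mau}. The new point is to use this construction to stop the regress of coherences. The nerve in Section~\ref{sec:nerve} is Segal's unravelling of a category~\cite{Seg}.

The rehydration theorem of~\cite{FRRV} relates \Cattsu\ to \Catt\ over pasting contexts, and Rice~\cite{Ric} discusses the obstacles in general contexts. We prove soundness for identity types in every context, and make no claim of conservativity over \Catt. The expansions in Section~\ref{sec:cells} resemble those used to study Grothendieck's homotopy hypothesis in classical foundations~\cite{Hen,OAI}, but we use none of those results.

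\section{The Type Theories HoTT, \Catt\ and \Cattsu}

There are two levels to describe. Homotopy type theory is the language in which we reason. The theories \Catt\ and \Cattsu\ are objects that we reason about.

\subsection{The ambient theory}

\paragraph{Conventions}
Every theorem below is stated and proved in the type theory of~\cite{HoTT}, with univalent universes and pushouts. We assume no excluded middle, choice or resizing, and ``there is'' means that we give a construction. Fix a universe $\UU$. Colimits of types are homotopy colimits. We use the pasting law for pushouts, their stability under pullback, and the fact that sums, pushouts and sequential colimits commute with one another. A sequential colimit of $n$-types is an $n$-type~\cite{SvDR}.

\paragraph{Faithful Maps}
A map of 1-types is \emph{faithful} if it is injective on each set of paths, or equivalently if its fibres are sets. Faithful maps are closed under composites and binary products. If $g\circ f$ is faithful, so is $f$. For a set $I$, a map $I\times A\to B$ is faithful when each of its restrictions $A\to B$ is.

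\begin{theorem}[W\"arn~\cite{War}]\label{thm:warn}
The pushout of a span of faithful maps of 1-types is a 1-type, and its two inclusions are faithful.
\end{theorem}

\paragraph{Acyclic Types}
A type $A$ is \emph{acyclic} if the inclusion of constant maps $X\to(A\to X)$ is an embedding for every type $X$. Equivalently, $P\to(A\to P)$ is an equivalence whenever $P$ is an identity type. Equivalently again, the suspension of $A$ is contractible. For $A$ acyclic and $f:A\to X$, the type $\sum_{x:X}(f=\lambda a.x)$ is thus a proposition, and we call $f$ \emph{constant} when it holds. A map is an \emph{epimorphism} if precomposition with it is always an embedding.

\begin{theorem}[Buchholtz, de Jong and Rijke~\cite{BdJR}]\label{thm:higman}
There is an acyclic 1-type $F$ with a faithful map $S^1\to F$.
\end{theorem}

\noindent
Here $F$ is the presentation complex of Higman's group, and the loop is one of its generators, which has infinite order.

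\paragraph{Functors}
Categories have sets of morphisms and need not be univalent. A \emph{functor} $H$ from a category to $\UU$ consists of types $HK$, maps $Hf$, homotopies $H\id\sim\id$ and $H(g\circ f)\sim Hg\circ Hf$, and witnesses of the unit and associativity laws for these homotopies. A natural transformation has components and naturality homotopies, compatible with identities and composition. These are finite lists of data. A functor sends commuting squares to commuting squares, compatibly with pasting.

If the values of $H$ are 1-types, the laws are propositions, and $H$ is just a pseudofunctor into the bicategory of 1-types. Consider a span or a sequence of such functors whose pointwise colimits are 1-types. These colimits again form a functor, with natural inclusions. The maps and homotopies come from the universal property, and the laws, being propositions, are checked on the point constructors.

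\paragraph{Presheaves}
A category is \emph{small} if its objects form a set, and its objects and morphisms lie in $\UU$. Presheaves take values in the sets of $\UU$, and $\yo$ denotes the Yoneda embedding. A \emph{cofibration} is a levelwise injection with decidable image. The \emph{basic colimits} are sums indexed by a set, pushouts along cofibrations, and sequential colimits. Evaluation at an object sends basic colimits to colimits of types. For pushouts this holds because the result is a sum with the complement of the image.

\subsection{The object theories}

\paragraph{Syntax}
We recall what we need from~\cite{FM,FRRV}. Expressions are finite trees with numbered variables, so they form sets. The results we quote about them are proved by induction on syntax and derivations, and are available internally.

A type of \Catt\ is $\star$ or an arrow type $s\to_B t$. A term is a variable or a coherence $\coh(\Delta:A)[\sigma]$. Here $\Delta$ is a pasting context, $A$ is an arrow type over $\Delta$ satisfying one of two support conditions, and $\sigma$ gives a term for each variable of $\Delta$. We call $c=(\Delta:A)$ a \emph{head} on $\Delta$, and write the term as $c[\sigma]$. Every pasting context is obtained from $(x:\star)$ by repeatedly adding a pair $(y:B)(f:x\to_B y)$, where $x$ is an existing variable of type $B$.

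Dropping the support conditions gives a theory \Cattg. It has inverses, and describes weak $\infty$-groupoids in the style of Grothendieck and Brunerie.

\paragraph{Substitutions and Discs}
We write $\sigma:\Delta\to\Gamma$ when $\sigma$ gives a term of $\Gamma$ for each variable of $\Delta$. Its action is $t\mapsto t[\sigma]$, and $\tau\sigma$ means first $\tau$, then $\sigma$. The disc context $D^n$ consists of a variable $d_n$ of dimension $n$ and its iterated sources and targets. Removing $d_n$ gives $\partial D^n$. A term $t:B$ of dimension $n$ in $\Gamma$ amounts to a substitution $\cl t:D^n\to\Gamma$, and $B$ amounts to its restriction $\cl B:\partial D^n\to\Gamma$. So each context extension gives a commuting square
\begin{equation}\label{eq:ext}
\begin{tikzcd}
\partial D^n \ar[r,"\cl B"]\ar[d] & \Gamma\ar[d]\\
D^n\ar[r,"\cl x"] & (\Gamma,x:B).
\end{tikzcd}
\end{equation}
The \emph{identity} on $t$ is $\coh(D^n:d_n\to d_n)[\cl t]$.

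\paragraph{Strict Units}
Let $\alpha$ be a locally maximal variable of a pasting context $\Delta$. Deleting $\alpha$ and its target gives a pasting context $\Delta\pr\alpha$. The substitution $\pi_\alpha:\Delta\to\Delta\pr\alpha$ sends the target of $\alpha$ to its source, sends $\alpha$ to an identity, and fixes the other variables. Deleting the same two entries from $\sigma$ gives $\sigma\pr\alpha$. The theory \Cattsu\ adds three equations to \Catt.

\point \textsc{Prune}: $\coh(\Delta:A)[\sigma]=\coh(\Delta\pr\alpha:A[\pi_\alpha])[\sigma\pr\alpha]$ if $\alpha[\sigma]$ is an identity.
\point \textsc{Disc}: the unary composite on a disc equals its last argument.
\point \textsc{Endo}: $\coh(\Delta:u\to u)[\sigma]$ equals the identity on $u[\sigma]$.

\smallskip\noindent
These are read from left to right as reductions, with \textsc{Prune} and \textsc{Endo} not applied to identities. We quote the following from~\cite[Sections 2--4]{FRRV}. Reduction preserves validity and takes identities to identities. Every valid expression reduces to a normal form, and two are equal exactly when their normal forms agree. Validity is decidable. If $\alpha[\sigma]$ is an identity, then $\sigma=\pi_\alpha(\sigma\pr\alpha)$. Finally, pruning two distinct locally maximal variables in either order gives the same context and the same substitutions.

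In \Cattsu\ we always take types, terms and substitutions up to equality. In each of the three theories, contexts and substitutions then form a small category.

\begin{definition}
In \Cattsu, a \emph{pruning} is a finite, possibly empty, composite of substitutions $\pi_\alpha$. A substitution out of a pasting context is \emph{reduced} if it sends no locally maximal variable to a term equal to an identity. A head $(\Delta:A)$ is \emph{basic} if $A$ is normal, its source and target differ, and the head is not a unary composite.

In \Catt\ and \Cattg, the only prunings are the identity substitutions, every substitution out of a pasting context is reduced, and every head is basic.
\end{definition}

\noindent
The next two lemmas let us treat the three theories together.

\begin{lemma}\label{lem:normal}
\leavevmode
\begin{enumerate}
\item[(a)] Every substitution out of a pasting context has a unique expression $\pi\sigma$ with $\pi$ a pruning and $\sigma$ reduced. A pruning out of a disc lands in a disc.
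\item[(b)] The substitution $\cl t$ is reduced exactly when $t$ is a variable, or is $c[\sigma]$ with $c$ basic and $\sigma$ reduced. In the second case $c$ and $\sigma$ are unique.
\end{enumerate}
\end{lemma}
\begin{proof}
Only \Cattsu\ needs an argument. For (a), let $\rho:\Delta\to\Gamma$, and induct on the length of $\Delta$. If $\rho$ is reduced, then $\pi$ must be trivial, since a pruning that begins with $\pi_\alpha$ makes $\alpha[\rho]$ an identity.

Otherwise $\pi$ must begin with some $\pi_\alpha$ for which $\alpha[\rho]$ is an identity. Every variable of $\Delta\pr\alpha$ occurs as an entry of $\pi_\alpha$. So the factorizations beginning with $\pi_\alpha$ correspond to factorizations of $\rho\pr\alpha$, and by induction there is exactly one. Given two such variables $\alpha\neq\beta$, the factorization beginning with $\alpha$ can be taken to continue with $\beta$, and vice versa. The two orders commute, so the factorizations agree. The last claim holds because $D^{n+1}\pr d_{n+1}=D^n$.

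For (b), $\cl t$ is reduced exactly when the normal form of $t$ is not an identity. A coherence is normal and not an identity exactly when its head is basic and its substitution is normal and reduced.
\end{proof}

\begin{lemma}\label{lem:height}
Each term has a \emph{height} $h(t)\in\mathbb N$, zero for variables, with the following properties. The height of a type or substitution is the maximum height of the terms it lists, and the \emph{weight} of a basic head $c=(\Delta:A)$ is $w(c)=1+h(A)$.
\begin{enumerate}
\item[(a)] $h(t[\sigma])\le h(t)+h(\sigma)$.
\item[(b)] If $c$ is basic and $\sigma$ is reduced, then $h\cl{c[\sigma]}=w(c)+h(\sigma)$.
\item[(c)] If $\pi$ is a pruning, then $h(\pi)=0$ and $h(\pi\sigma)=h(\sigma)$.
\item[(d)] If $c$ is a basic head on $\Delta$ and $\pi:\Delta\to\Delta'$ is a pruning, then either $h\cl{c[\pi]}<w(c)$, or $c[\pi]=c'[\id]$ for a basic head $c'$ of weight $w(c)$.
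\end{enumerate}
\end{lemma}
\begin{proof}
On raw syntax put $h(x)=0$ and $h(\coh(\Delta:A)[\sigma])=1+h(A)+h(\sigma)$. In \Cattsu\ we make one exception: an identity with substitution $\sigma$ has height $h(\sigma)$. Then (a) holds for raw terms by induction on $t$, and $h(\pi_\alpha)=0$.

No reduction increases height. For \textsc{Prune}, we have $h(A[\pi_\alpha])\le h(A)$, and arguments are only deleted. \textsc{Disc} returns an argument. \textsc{Endo} returns a term of height at most $h(A)+h(\sigma)$. Reductions inside $A$ or $\sigma$ follow by induction, since the type in an identity head is already normal. We may therefore define the height of an equality class by its normal form, and (a) persists.

In (b), the term $c[\sigma]$ is normal when $\sigma$ is, so it has height $w(c)+h(\sigma)$. Its type $A[\sigma]$ has smaller height by (a). In (c), we get $h(\pi)=0$ and $h(\pi\sigma)\le h(\sigma)$ from (a), and every entry of $\sigma$ is an entry of $\pi\sigma$.

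For (d), repeated use of \textsc{Prune} gives $c[\pi]=\coh(\Delta':A')[\id]$, where $A'$ is the normal form of $A[\pi]$. We have $h(A')\le h(A)$. If this head is basic, its weight is at most $w(c)$, and (b) gives the claim. Otherwise the term equals a variable or the identity on the source of $A'$, and $h\cl{c[\pi]}\le h(A')<w(c)$.
\end{proof}

\section{Realization}

\paragraph{Overview}
This section proves our first main result.

\begin{theorem}[Realization]\label{thm:real}
For every small category $\II$ there is a functor $K\mapsto|K|$ from presheaves on $\II$ to $\UU$ which preserves basic colimits and sends representable presheaves to contractible types. Each $|K|$ receives an epimorphism from a 1-type, naturally in $K$.
\end{theorem}

\noindent
We first show how to keep an acyclic 1-type available as cells are attached. We then realize presheaves on one particular poset, and finally reduce the general case to that one.

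\subsection{Acyclic envelopes}

\begin{lemma}\label{lem:envelope}
Let $A\to G\to U$ be faithful maps of 1-types, with $U$ acyclic. Then
\[U'=U\sqcup_A(A\times F)\]
is an acyclic 1-type, and there is a faithful map $G\sqcup_A U\to U'$.
\end{lemma}
\begin{proof}
The map $A\to A\times F$ uses the image in $F$ of the base point of $S^1$. Let $P$ be an identity type. Since $F$ is acyclic, the restriction $(A\times F\to P)\to(A\to P)$ is an equivalence. Hence $(U'\to P)\simeq(U\to P)\simeq P$, so $U'$ is acyclic.

Put $W=A\sqcup_{\ZZ\times A}(\ZZ\times U)$ and $V=U\sqcup_A(A\times S^1)$. We construct a chain of faithful maps
\[G\sqcup_A U\longrightarrow U\sqcup_A U\longrightarrow W\longrightarrow V\longrightarrow U'.\]
Each of these five types is a 1-type by Theorem~\ref{thm:warn}.

\point The type $U\sqcup_A U$ is the pushout of $U\leftarrow G\to G\sqcup_A U$. The left leg is faithful by hypothesis and the right leg by Theorem~\ref{thm:warn}. A second use of that theorem shows that the first map is faithful.

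\point Write $\ZZ=\{0,1\}+Z$. Then $W$ is the pushout of the faithful maps $U\sqcup_A U\leftarrow Z\times A\to Z\times U$. The second map is an inclusion into this pushout.

\point Define $V\to S^1$ to be constant on $U$ and the projection on $A\times S^1$. The fibres of $U$, $A$ and $A\times S^1$ over the base point are $\ZZ\times U$, $\ZZ\times A$ and $A$. Pushouts are stable under pullback, so the fibre of $V$ is $W$. The fibres of the inclusion $W\to V$ are path types of $S^1$, which are sets.

\point The type $U'$ is the pushout of $V\leftarrow A\times S^1\to A\times F$. These maps are faithful by Theorems~\ref{thm:warn} and~\ref{thm:higman}. The last map is an inclusion into this pushout.
\end{proof}

\subsection{Complexes as 1-types}

A \emph{complex} is a presheaf $K$ on the poset of finite non-empty subsets of $\mathbb N$. We view an element of $K_S$ as a simplex with one vertex of each \emph{colour} in $S$. Write $\Delta^S$ for the representable complex, $\partial\Delta^S$ for its subcomplex of proper subsets, and $\one$ for the terminal complex. A simplex $\sigma\in K_S$ gives maps $\sigma:\Delta^S\to K$ and $\partial\sigma:\partial\Delta^S\to K$. Enumerate the colour sets as $S_0,S_1,\dots$ in order of their binary codes, so that each comes after all its proper subsets.

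\begin{proposition}\label{prop:G}
There is a functor $G$ from complexes to 1-types which preserves basic colimits and sends every $\Delta^S$ to an acyclic type.
\end{proposition}
\begin{proof}
A \emph{stage} consists of a functor $H$ from complexes to 1-types, an acyclic 1-type $U$, and a map $e:H(\one)\to U$, such that:
\begin{enumerate}
\item[(i)] $e$ is faithful;
\item[(ii)] $H(L)\to H(\one)$ is faithful for every decidable subcomplex $L\subseteq\one$.
\end{enumerate}
The stages form a single type, in a higher universe. We define a sequence of stages $(G_m,U_m,e_m)$ by ordinary recursion on $m$, starting with $G_0$ empty and $U_0$ the unit type.

\paragraph{The recursive step}
Put $S=S_m$ and $A=G_m(\partial\Delta^S)$. By (ii) and (i), the maps $A\to G_m(\one)\to U_m$ are faithful. Define $G_{m+1}(K)$ by the pushout
\begin{equation}\label{eq:step}
\begin{tikzcd}
K_S\times A\ar[r]\ar[d] & G_m(K)\ar[d]\\
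K_S\times U_m\ar[r] & G_{m+1}(K),
\end{tikzcd}
\end{equation}
whose top map is $(\sigma,a)\mapsto G_m(\partial\sigma)(a)$.

Each $G_m(\partial\sigma)$ is faithful, because its composite with $G_m(K)\to G_m(\one)$ is the faithful map $A\to G_m(\one)$. Since $K_S$ is a set, both legs of the span are faithful. By Theorem~\ref{thm:warn}, $G_{m+1}(K)$ is a 1-type and $G_m(K)\to G_{m+1}(K)$ is faithful.

The span is natural in $K$. For the top map, the naturality homotopies are the composition homotopies of $G_m$, and their compatibility is given by the laws of $G_m$. So $G_{m+1}$ is a functor and $G_m\to G_{m+1}$ is natural.

We have $G_{m+1}(\one)=G_m(\one)\sqcup_A U_m$. Lemma~\ref{lem:envelope} therefore provides $U_{m+1}$ and $e_{m+1}$ satisfying (i).

For (ii) there are two cases. If $L_S$ is empty, then $G_{m+1}(L)\simeq G_m(L)$, and the map in question is the composite $G_m(L)\to G_m(\one)\to G_{m+1}(\one)$ of faithful maps. If $L_S$ is inhabited, the squares~\eqref{eq:step} for $L$ and $\one$ have the same left side. By the pasting law, $G_{m+1}(\one)$ is then the pushout of the faithful maps
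\[G_{m+1}(L)\leftarrow G_m(L)\to G_m(\one),\]
and Theorem~\ref{thm:warn} applies.

\paragraph{The colimit}
Let $G(K)$ be the sequential colimit of the $G_m(K)$. It is a 1-type, functorially in $K$. The functors $K\mapsto K_S\times A$ and $K\mapsto K_S\times U_m$ preserve basic colimits. As colimits commute, induction on $m$ using~\eqref{eq:step} shows that each $G_m$ preserves them, and hence so does $G$.

Finally let $S=S_m$. The inclusion $\partial\Delta^S\to\Delta^S$ is bijective at $S_j$ for all $j<m$. By induction it is sent to an equivalence by $G_0,\dots,G_m$. So for $K=\Delta^S$ the top map of~\eqref{eq:step} is an equivalence, and $G_{m+1}(\Delta^S)\simeq U_m$. Later stages add nothing, since $\Delta^S$ has no simplices at $S_j$ for $j>m$. Thus $G(\Delta^S)\simeq U_m$ is acyclic.
\end{proof}

\subsection{Collapsing the simplices}

\begin{proposition}\label{prop:R}
There is a functor $R$ from complexes to $\UU$ which preserves basic colimits and sends every $\Delta^S$ to a contractible type, with natural epimorphisms $q:G(K)\to R(K)$.
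\end{proposition}
\begin{proof}
Let $R(K)$ be the pushout of
\[\sum_S K_S\longleftarrow\sum_S K_S\times G(\Delta^S)\longrightarrow G(K),\]
where the right map is given by $G(\sigma)$ on the summand of $\sigma$. Let $q$ be the inclusion of $G(K)$.

Call $f:G(K)\to X$ \emph{flat} if $f\circ G(\sigma)$ is constant for every simplex $\sigma$. This is a proposition, because $G(\Delta^S)$ is acyclic. By the universal property of the pushout, restriction along $q$ identifies $R(K)\to X$ with the subtype of flat maps. In particular $q$ is an epimorphism.

For $u:K\to K'$, precomposition with $G(u)$ preserves flatness. So $q\circ G(u)$ descends uniquely to a map $R(u)$. An embedding induces equivalences on all iterated identity types. The homotopies and laws of $G$ therefore descend too, making $R$ a functor and $q$ natural.

A map out of $G(\Delta^S)$ is flat exactly when it is constant. Hence $X\to(R(\Delta^S)\to X)$ is an equivalence for all $X$, and $R(\Delta^S)$ is contractible.

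Let $K$ be a basic colimit of complexes $K^i$. Maps $G(K)\to X$ correspond to cocones on the $G(K^i)$. Every simplex of $K$ merely comes from some $K^i$, so a map is flat exactly when all legs of its cocone are flat. Cocones with flat legs correspond to cocones on the $R(K^i)$. Thus $R$ preserves the colimit.
\end{proof}

Suppose all colours occurring in $K$ are less than $n$. The \emph{cone} $CK$ has the simplices of $K$, one new vertex of colour $n$, and a simplex at $S\cup\{n\}$ for each simplex of $K$ at $S$, with the evident faces.

\begin{lemma}\label{lem:cone}
The type $R(CK)$ is contractible.
\end{lemma}
\begin{proof}
Only finitely many colour sets can occur. We show by induction on $m$ that the claim holds for all $K$ whose simplices lie at $S_0,\dots,S_{m-1}$. For $m=0$ the cone is $\Delta^{\{n\}}$.

For the step, put $S=S_m$, and let $K'\subseteq K$ omit the simplices at $S$. We may assume that the colours in $S$ are less than $n$, since otherwise $K'=K$. Then $CK$ is the pushout of $CK'$ along the cofibration
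\[K_S\times C\partial\Delta^S\longrightarrow K_S\times\Delta^{S\cup\{n\}}.\]
The induction hypothesis applies to $\partial\Delta^S$, so $R$ sends this cofibration to an equivalence. Hence $R(CK)\simeq R(CK')$, which is contractible by induction.
\end{proof}

\subsection{Presheaves on a category}\label{sec:nerve}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Regard each colour set $S$ as a linear order. For a presheaf $K$ on $\II$, define a complex $NK$ by
\[(NK)_S=\sum_{c:S\to\II}K(c(\max S)),\]
where $c$ ranges over functors. Restriction to $T\subseteq S$ restricts $c$, and pulls the element back along $c(\max T)\to c(\max S)$. This is a set because $\II$ is small. The functor $N$ preserves cofibrations and basic colimits. Put $|K|=R(NK)$. It receives the epimorphism $q$ from the 1-type $G(NK)$.

It remains to treat $K=\yo(i)$. A simplex of $NK$ is then a functor from $S$ to the slice $\II/i$. Let $N_n$ be the subcomplex with colours less than $n$. The inclusion $N_n\to N_{n+1}$ extends to $CN_n$, by sending the new vertex to the terminal object of $\II/i$. By Lemma~\ref{lem:cone}, each map $R(N_n)\to R(N_{n+1})$ factors through a contractible type. So $|K|$, the colimit of these maps, is also the colimit of a sequence of contractible types.
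\end{proof}

\section{Examples}

\begin{example}[Semisimplicial sets]
Let $\II$ be the category of non-empty finite ordinals and monotone injections. A presheaf $K$ is the sequential colimit of its skeleta, and each skeleton is obtained from the previous one by a pushout along $K_n\times\partial\Delta^n\to K_n\times\Delta^n$. So $|K|$ is the colimit of a sequence of pushouts
\[
\begin{tikzcd}
K_n\times{|\partial\Delta^n|}\ar[r]\ar[d] & {|\mathrm{sk}_{n-1}K|}\ar[d]\\
K_n\ar[r] & {|\mathrm{sk}_nK|}.
\end{tikzcd}
\]
These are the squares that the naive recursion tries to construct, and they now exist for a variable $n$. The sets $K_n$ need not have decidable equality.
\end{example}

\begin{example}[Simplicial sets and categories]
Taking $\II$ to be the simplex category realizes simplicial sets. So any space presented by a definable simplicial set gives a definable type. For general $\II$, the complex $NK$ is the unravelled nerve of the category of elements of $K$. In particular, realizing the terminal presheaf gives the classifying type of $\II$.
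\end{example}

\begin{example}[Diagrams of types]\label{ex:limit}
The first colour sets are $\{0\}$, $\{1\}$ and $\{0,1\}$, and $U_0,U_1,U_2$ are contractible. So $G_3(K)$ is a bipartite graph with edge set $K_{\{0,1\}}$. Suppose we allowed a \emph{type} of edges, and took $S^1$ with one vertex of each colour. The top map of~\eqref{eq:step} would not be faithful, and the pushout would be $S^2$, which is not a 1-type. This is why the method does not define semisimplicial types.
\end{example}

\section{Cell attachment}\label{sec:cells}

A context should describe a cell complex, with one cell for each variable. Its attaching maps are given by arbitrary terms, however, so it is not directly a presheaf. In this section we replace it by one.

\begin{theorem}[Cell attachment]\label{thm:cells}
For each of \Catt, \Cattg\ and \Cattsu, there is a functor $\Gamma\mapsto|\Gamma|$ from contexts and substitutions to $\UU$. It sends the empty context to the empty type, pasting contexts to contractible types, and every square~\eqref{eq:ext} to a pushout.
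\end{theorem}

The idea is to give every term a cell, and to add further cells tying each compound term to its arguments. The additions then cancel up to homotopy.

\paragraph{Elements}
A \emph{shape} is a pair $(\Delta,k)$, where either $\Delta$ is a pasting context and $k\ge1$, or $\Delta$ is a disc and $k=0$. An \emph{element} of $\Gamma$ of this shape is a substitution $\sigma:\Delta\to\Gamma$. We write it as $(\Delta,k,\sigma)$ when the shape needs to be shown. Its \emph{rank} is $\rk\sigma=k+h(\sigma)$. Its \emph{core} is $(\Delta',k,\sigma')$, where $\sigma=\pi\sigma'$ is the factorization of Lemma~\ref{lem:normal}(a).

By Lemma~\ref{lem:normal}(b), cores are of three kinds. Those with $k=0$ are variables, or terms $c[\sigma]$ with $c$ basic and $\sigma$ reduced. Those with $k\ge1$ we call \emph{witnesses}.

An element \emph{belongs to} the witness $e=(\Delta,k,\sigma)$ if its core is $e$, or if its core is $c[\sigma]$ for a basic head $c$ on $\Delta$ of weight $k$. Every element either has a variable as its core or belongs to exactly one witness. In the second case it has the same rank as that witness, by Lemma~\ref{lem:height}(b,c). In particular, the core of an element of rank zero is a variable.

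\paragraph{The Category of Shapes}
Define the \emph{arrows} into a shape $(\Delta,k)$ to be the following elements of $\Delta$, each with its own shape as domain.

\point If $k=0$, the elements of rank zero.
\point If $k\ge1$, the elements of rank less than $k$, and those belonging to $(\Delta,k,\id)$.

\smallskip\noindent
All of these have rank at most $k$. So for an arrow $\tau$ into $(\Delta,k)$ and any element $\sigma$ of shape $(\Delta,k)$, Lemma~\ref{lem:height}(a) gives
\begin{equation}\label{eq:rank}
\rk(\tau\sigma)\le\rk\tau+h(\sigma)\le\rk\sigma,
\end{equation}
and the second inequality is strict when $\rk\tau<k$.

\begin{lemma}
Shapes and arrows form a small category $\II$ under composition of substitutions.
\end{lemma}
\begin{proof}
Identity substitutions are arrows. Let $\tau$ be an arrow from $(\Delta',k')$ to $(\Delta,k)$, and let $\tau'$ be an arrow into $(\Delta',k')$. By~\eqref{eq:rank}, $\tau'\tau$ is an arrow if $k=0$, if $\rk\tau<k$, or if $\rk\tau'<k'$. So assume that $k\ge1$, that $\tau$ belongs to $(\Delta,k,\id)$, and that $\rk\tau'=k'$. There are two cases.

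\point Suppose $k'=k$ and $\tau$ is a pruning. Then $\tau'$ belongs to $(\Delta',k,\id)$. If $\tau'$ is a pruning, so is $\tau'\tau$. Otherwise $\tau'=\pi\cl{c[\id]}$ with $\pi$ a pruning and $w(c)=k$, so $\tau'\tau=\pi\cl{c[\tau]}$. By Lemma~\ref{lem:height}(c,d), this has rank less than $k$ or belongs to $(\Delta,k,\id)$.

\point Suppose $k'=0$ and $\tau=\pi\cl{c[\id]}$, where $c=(\Delta:A)$ has weight $k$. Then $\tau'\pi$ has height zero, so it equals $\pi'\cl v$ for a pruning $\pi'$ and a variable $v$ of a disc. If $v$ is the top variable, then $\tau'\tau=\pi'\cl{c[\id]}$ belongs to $(\Delta,k,\id)$. Otherwise $\tau'\tau$ has rank at most $h(A)<k$.
\end{proof}

The elements of $\Gamma$ form a presheaf $\EE(\Gamma)$ on $\II$, functorially in $\Gamma$. Using Theorem~\ref{thm:real}, we define
\[|\Gamma|=|\EE(\Gamma)|.\]
By~\eqref{eq:rank}, the elements of rank less than $k$ form a subpresheaf $\EE_{<k}(\Gamma)$. By construction $\yo(D^n,0)=\EE_{<1}(D^n)$, and for $k\ge1$ we have a cofibration
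\begin{equation}\label{eq:horn}
\EE_{<k}(\Delta)\longrightarrow\yo(\Delta,k).
\end{equation}

\paragraph{Expansions}
A decidable subpresheaf $P\subseteq\EE(\Gamma)$ is \emph{saturated} if it contains every element whose core is a variable and, for each witness, contains all or none of the elements belonging to it. If the types of $\Gamma$ mention only variables, then $\EE_{<1}(\Gamma)$ consists exactly of the elements with variable core, and is saturated. This applies to pasting contexts and to $\partial D^n$.

\begin{lemma}\label{lem:expand}
Let $P\subseteq\EE(\Gamma)$ be saturated, and put $P_m=P\cup\EE_{<m+1}(\Gamma)$. Then $P_0=P$. For $m\ge1$, the inclusion $P_{m-1}\to P_m$ is a pushout of a sum of cofibrations~\eqref{eq:horn}, each with $k\le m$.
\end{lemma}
\begin{proof}
Elements of rank zero have variable core, so $P_0=P$. By saturation, the elements of $P_m$ outside $P_{m-1}$ are exactly those belonging to a witness of rank $m$ that is not in $P$.

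Let $e=(\Delta,k,\sigma)$ be such a witness, so that $k\le m$. It classifies the map $\yo(\Delta,k)\to\EE(\Gamma)$ given by $\tau\mapsto\tau\sigma$. By~\eqref{eq:rank}, this sends $\EE_{<k}(\Delta)$ into $P_{m-1}$. On the remaining arrows it acts by
\[\pi\longmapsto\pi\sigma,\qquad\qquad\pi\cl{c[\id]}\longmapsto\pi\cl{c[\sigma]}.\]
By Lemma~\ref{lem:normal}, this is a bijection onto the elements belonging to $e$. No element belongs to two witnesses, so summing over all such $e$ gives the required pushout.
\end{proof}

\begin{lemma}\label{lem:contract}
For every pasting context $\Delta$ and $k\ge1$, the type $|\EE_{<k}(\Delta)|$ is contractible. For every context $\Gamma$ and saturated $P\subseteq\EE(\Gamma)$, the map $|P|\to|\Gamma|$ is an equivalence.
\end{lemma}
\begin{proof}
First take $k=1$ and induct on $\Delta$. For $\Delta=D^0$ the presheaf is representable. Adding a pair $(y:B)(f:x\to_B y)$, with $x$ of dimension $n$, adds the elements with core $y$ or $f$. This is a pushout of the source inclusion $\yo(D^n,0)\to\yo(D^{n+1},0)$. That inclusion is a cofibration between representables, so it realizes to an equivalence, and so does its pushout.

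Now use strong induction on $k$, for all $\Delta$ at once. Apply Lemma~\ref{lem:expand} to $P=\EE_{<1}(\Delta)$. It shows that $\EE_{<k}(\Delta)=P_{k-1}$ is obtained from $P$ by finitely many pushouts of sums of cofibrations $\EE_{<k'}(\Delta')\to\yo(\Delta',k')$ with $k'<k$. Both ends of each cofibration have contractible realization. Hence $|\EE_{<k}(\Delta)|\simeq|P|$ is contractible.

Thus every map~\eqref{eq:horn} realizes to an equivalence. For a general saturated $P$, Lemma~\ref{lem:expand} now shows that each $|P_{m-1}|\to|P_m|$ is an equivalence. The second claim follows because $\EE(\Gamma)$ is the colimit of the $P_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cells}]
Every pasting context has a variable of type $\star$, and the empty context has no term of that type. So $\EE(\emptyset)$ is the empty sum, and $|\emptyset|$ is empty. For a pasting context, Lemma~\ref{lem:contract} shows that $|\Delta|\simeq|\EE_{<1}(\Delta)|$ is contractible.

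For a context extension, consider the diagram
\[
\begin{tikzcd}
\EE_{<1}(\partial D^n)\ar[r]\ar[d] & \EE(\partial D^n)\ar[r]\ar[d] & \EE(\Gamma)\ar[d]\\
\EE_{<1}(D^n)\ar[r] & \EE(D^n)\ar[r] & \EE(\Gamma,x:B).
\end{tikzcd}
\]
The left vertical map is a cofibration, whose complement consists of the elements with core $d_n$. The right vertical map is injective, because normal forms do not depend on the context. Its image is decidable, since it consists of the elements whose normal forms are valid in $\Gamma$.

The pushout of the outer span is therefore the decidable subpresheaf $P\subseteq\EE(\Gamma,x:B)$ consisting of $\EE(\Gamma)$ and the elements with core $x$. Weakening preserves cores and the relation of belonging. So if an element of $\EE(\Gamma)$ belongs to a witness $e$, then $e$ and all elements belonging to it lie in $\EE(\Gamma)$. Hence $P$ is saturated.

By Theorem~\ref{thm:real} and Lemma~\ref{lem:contract}, the outer rectangle realizes to a pushout. By Lemma~\ref{lem:contract} again, both horizontal maps of the left square realize to equivalences. So the right square realizes to a pushout.
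\end{proof}

\section{Interpretation}

We obtain the interpretation in a type $X$ by mapping these cell complexes into $X$. In the following statement the quantifiers over contexts, types, terms and substitutions are internal, so its proof is a single closed term.

\begin{theorem}[Interpretation]\label{thm:interp}
Fix one of \Catt, \Cattg\ and \Cattsu, and a type $X$. There is a contravariant functor $\Gamma\mapsto\sem\Gamma$ from contexts and substitutions to types, a family $\sem B$ over $\sem\Gamma$ for each type $B$ of $\Gamma$, and a section $\sem t$ of $\sem B$ for each term $t:B$, with the following properties.
\begin{enumerate}
\item[(1)] For $\sigma:\Delta\to\Gamma$ and $B$ a type of $\Delta$, there are equivalences $\sem{B[\sigma]}\gamma\simeq\sem B(\sem\sigma\gamma)$. For every $t:B$, they carry $\sem{t[\sigma]}\gamma$ to $\sem t(\sem\sigma\gamma)$.
\item[(2)] The type $\sem\emptyset$ is contractible. Weakening and the last variable give an equivalence
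\[\sem{\Gamma,x:B}\simeq\sum_{\gamma:\sem\Gamma}\sem B\gamma.\]
\item[(3)] There are equivalences $\sem\star\gamma\simeq X$ and $\sem{s\to_B t}\gamma\simeq(\sem s\gamma=\sem t\gamma)$.
\item[(4)] For every pasting context, $\sem\Delta\simeq X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\sem\Gamma=(|\Gamma|\to X)$, with substitutions acting by precomposition. By Theorem~\ref{thm:cells}, property (4) holds, $\sem\emptyset$ is contractible, and every square~\eqref{eq:ext} is sent to a pullback.

Write $\iota:\partial D^n\to D^n$ for the inclusion. For a type $B$ classified by $\cl B:\partial D^n\to\Gamma$, let $\sem B\gamma$ be the fibre of $\sem\iota$ over $\sem{\cl B}\gamma$. For $t:B$ we have $\iota\cl t=\cl B$. Let $\sem t\gamma$ be the point $\sem{\cl t}\gamma$, paired with the composition homotopy for this equation.

\paragraph{Property 1}
Since $\cl{B[\sigma]}=\cl B\sigma$, the functor gives a path from $\sem{\cl{B[\sigma]}}\gamma$ to $\sem{\cl B}(\sem\sigma\gamma)$. The equivalence is transport along this path. The statement about $t$ is an equality of pairs. Its first component is the composition homotopy for $\cl t\sigma$. Its second is the associativity law for the triple $\iota$, $\cl t$, $\sigma$.

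\paragraph{Property 2}
The displayed sum is the pullback of $\sem\iota$ along $\sem{\cl B}$. The comparison map from $\sem{\Gamma,x:B}$ to this pullback consists of weakening and of $\sem x$, transported as in (1). It is an equivalence because the square~\eqref{eq:ext} is sent to a pullback.

\paragraph{Property 3}
Since $\partial D^0$ is empty, $\sem\star\gamma\simeq\sem{D^0}\simeq X$.

For arrow types, first take the generic case. The context $\partial D^{n+1}$ extends $D^n$ by a variable $d'$ parallel to $d=d_n$. Consider the two families over $\sem{\partial D^{n+1}}$ given by
\[\varepsilon\longmapsto\sem{d\to d'}\varepsilon\qquad\text{and}\qquad\varepsilon\longmapsto(\sem d\varepsilon=\sem{d'}\varepsilon).\]
The total space of each projects to $\sem{D^n}$ by an equivalence. For the first, the total space is $\sem{D^{n+1}}$ by (2), and $|D^n|\to|D^{n+1}|$ is a map between contractible types. For the second, (1) and (2) identify each fibre of the projection with a type of the form $\sum_v(u=v)$.

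Let $\delta:\partial D^{n+1}\to D^n$ send $d'$ to $d$ and fix the other variables. Then $\sem\delta$ is a section of $\sem{\partial D^{n+1}}\to\sem{D^n}$, and it lifts to both total spaces. For the first we apply (1) to the type $d\to d'$, and use the identity term on $d$. For the second we apply (1) to the terms $d$ and $d'$, and use $d[\delta]=d'[\delta]$. Each lift is a section of an equivalence, and hence an equivalence. So both families are equivalent to the family of fibres of $\sem\delta$.

A general type $s\to_B t$ is $(d\to d')[\chi]$ for its classifying substitution $\chi$, where $d[\chi]=s$ and $d'[\chi]=t$. The claim follows from the generic case and (1).
\end{proof}

For \Cattg, the theorem gives an operation
\[\sem{c[\id]}:\prod_{\gamma:\sem\Delta}\sem A\gamma\]
for every head $c=(\Delta:A)$. By (2) and (3), its inputs and output are points of $X$ and iterated paths between them. By (1), compound terms are interpreted by composing these operations. This is the weak $\infty$-groupoid structure on $X$, with all its composites, inverses and coherence laws produced by one function.

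For \Cattsu, the interpretation is defined on equality classes, so it validates the strict unit equations in every context. In particular it applies to the syllepsis of~\cite{FRRV}, which lives over a context that is not a pasting context. That term yields a higher path in any type, without first being rewritten in the weak theory.

\begin{thebibliography}{99}\small
\bibitem{AFS} A.~Allioux, E.~Finster and M.~Sozeau. Types are internal $\infty$-groupoids. \emph{LICS}, 2021.
\bibitem{ALR} T.~Altenkirch, N.~Li and O.~Ryp\'a\v{c}ek. Some constructions on $\omega$-groupoids. \emph{LFMTP}, 2014.
\bibitem{AR} T.~Altenkirch and O.~Ryp\'a\v{c}ek. A syntactical approach to weak $\omega$-groupoids. \emph{CSL}, 2012.
\bibitem{ACKS} D.~Annenkov, P.~Capriotti, N.~Kraus and C.~Sattler. Two-level type theory and applications. \emph{Math. Structures Comput. Sci.} 33, 2023.
\bibitem{BDH} G.~Baumslag, E.~Dyer and A.~Heller. The topology of discrete groups. \emph{J. Pure Appl. Algebra} 16, 1980.
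\bibitem{Ben} T.~Benjamin. Generating higher identity proofs in homotopy type theory. Preprint, 2024.
\bibitem{vdBG} B.~van den Berg and R.~Garner. Types are weak $\omega$-groupoids. \emph{Proc. London Math. Soc.} 102, 2011.
\bibitem{Bru} G.~Brunerie. \emph{On the homotopy groups of spheres in homotopy type theory}. PhD thesis, Nice, 2016.
\bibitem{Buc} U.~Buchholtz. Higher structures in homotopy type theory. In \emph{Reflections on the Foundations of Mathematics}, Springer, 2019.
\bibitem{BdJR} U.~Buchholtz, T.~de Jong and E.~Rijke. Epimorphisms and acyclic types in univalent foundations. \emph{J. Symbolic Logic}, 2025. arXiv:2401.14106.
\bibitem{FM} E.~Finster and S.~Mimram. A type-theoretical definition of weak $\omega$-categories. \emph{LICS}, 2017.
\bibitem{FRRV} E.~Finster, D.~Reutter, A.~Rice and J.~Vicary. A type theory for strictly unital $\infty$-categories. \emph{LICS}, 2022. arXiv:2007.08307.
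\bibitem{Hen} S.~Henry. Algebraic models of homotopy types and the homotopy hypothesis. arXiv:1609.04622, 2016.
\bibitem{KT} D.~M.~Kan and W.~P.~Thurston. Every connected space has the homology of a $K(\pi,1)$. \emph{Topology} 15, 1976.
\bibitem{LHT} A.~Lafont, T.~Hirschowitz and N.~Tabareau. Types are weak omega-groupoids, in Coq. \emph{TYPES}, 2018.
\bibitem{Lum} P.~L.~Lumsdaine. Weak $\omega$-categories from intensional type theory. \emph{Log. Methods Comput. Sci.} 6, 2010.
\bibitem{Mau} C.~R.~F.~Maunder. A short proof of a theorem of Kan and Thurston. \emph{Bull. London Math. Soc.} 13, 1981.
\bibitem{OAI} OpenAI. The Grothendieck homotopy hypothesis via elementary expansions. Preprint, \texttt{github.com/openai/math}, 2026.
\bibitem{Ric} A.~Rice. \emph{A type-theoretic approach to semistrict higher categories}. PhD thesis, Cambridge, 2024. arXiv:2502.17068.
\bibitem{Seg} G.~Segal. Classifying spaces and spectral sequences. \emph{Publ. Math. IH\'ES} 34, 1968.
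\bibitem{SvDR} K.~Sojakova, F.~van Doorn and E.~Rijke. Sequential colimits in homotopy type theory. \emph{LICS}, 2020.
\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory: Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.
\bibitem{War} D.~W\"arn. Path spaces of pushouts. arXiv:2402.12339, 2024.
\end{thebibliography}

\end{document}
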